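\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{property}[equation]{}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\ov}{\overline}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
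\DeclareMathOperator{\Lim}{lim}
\renewcommand{\phi}{\varphi}

\title{Centralizers and mapping spaces of fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the centralizer of a subnormal subsystem $\E$ of a saturated fusion system $\F$ is computed by the mapping space $\Map(B\E,B\F)$. This extends the Dwyer--Zabrodsky theorem beyond $p$-groups. We also prove a converse of that theorem: if all components of $\Map(B\E,B\F)$ are classifying spaces of saturated fusion systems for every $\F$, then $\E$ is the fusion system of a $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{Keywords:} Fusion systems; classifying spaces; mapping spaces; centralizers.

\smallskip

\textbf{Subject classification:} 55R35, 55R37, 20D20

\bigskip

If $Q$ is a finite $p$-group and $H$ is a finite group, then the components of $\Map(BQ,BH\pc)$ are the spaces $BC_H(\rho(Q))\pc$, one for each conjugacy class of homomorphisms $\rho\colon Q\to H$. This theorem goes back to Dwyer and Zabrodsky \cite{DZ}; see \cite[Proposition~2.1]{BLO1} for the form stated here. Broto, Levi and Oliver \cite[Theorem~6.3]{BLO2} generalized it by replacing $BH\pc$ with the classifying space $B\F$ of a saturated fusion system $\F$, a space which always exists and is unique by a theorem of Chermak \cite{Ch}. They also showed that each component of the space of self-equivalences of $B\F$ is a classifying space of the center of $\F$ \cite[Theorem~8.1]{BLO2}. Much less is known about the spaces $\Map(B\E,B\F)$ in general. On the algebraic side, Aschbacher \cite{A2} constructed centralizers of normal subsystems, which were studied further in \cite{Se} and \cite{H2}, and Henke \cite{H4} constructed centralizers of subnormal subsystems. This raises the problem of how far the Dwyer--Zabrodsky theorem extends. Are these centralizers computed by mapping spaces? And for which $\E$ are the components of $\Map(B\E,B\F)$ always classifying spaces of saturated fusion systems? To our knowledge both questions have been open, and we answer them in this paper.

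\smallskip

Let $\F$ be a saturated fusion system over a finite $p$-group $S$. We write $\iota$ for the canonical map $BS\to B\F$ and for its restrictions to subgroups. Given a saturated subsystem $\E$ of $\F$ over $T\leq S$, set
$$\M(\E,\F):=\{f\in\Map(B\E,B\F)\colon f|_{BT}\simeq\iota\}$$
and
$$C_S(\E):=\{x\in C_S(T)\colon \E\subseteq C_\F(\langle x\rangle)\}.$$
A subsystem $\D$ of $\F$ over $X$ \textit{commutes} with $\E$ if $\E\subseteq C_\F(X)$ and $\D\subseteq C_\F(T)$. We denote by $\Z_\E$ the contravariant functor $P\mapsto Z(P)$ on the centric orbit category of $\E$. Our first result is the following.

\begin{Th}\label{Main}
Let $\E$ be a subnormal subsystem of $\F$, or more generally an inert subsystem, over a fully centralized subgroup $T\leq S$. Then the following hold:
\begin{itemize}
\item[(a)] The set $C_S(\E)$ is a subgroup of $S$, and there is a largest saturated subsystem $C_\F(\E)$ of $\F$ which commutes with $\E$. It is the saturated subsystem of $p$-power index in $C_\F(T)$ over $C_S(\E)$.
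\item[(b)] The space $\M(\E,\F)$ is non-empty, and each of its components is homotopy equivalent to $BC_\F(\E)$.
\item[(c)] There is a homomorphism $C_S(T)\to\Lim^1\Z_\E$ with kernel $Z(T)C_S(\E)$ whose cokernel is in bijection with $\pi_0\M(\E,\F)$. In particular, if $p$ is odd, then the inclusion of $\E$ into $\F$ is realized by a unique homotopy class of maps $B\E\to B\F$, and $\M(\E,\F)\simeq BC_\F(\E)$.
\end{itemize}
\end{Th}

Inert subsystems are introduced in Definition~\ref{InertDef}. Roughly speaking, we require that the $p'$-automorphisms in $\E$ of each centric radical subgroup $P$ extend in $\F$ so as to act trivially on $PC_S(P)/P$. This is modelled on the condition which Aschbacher \cite{A1} imposes for $P=T$ in his definition of a normal subsystem. Apart from the subnormal subsystems, the inert subsystems include $\F_T(T)$ for every $T\leq S$, and all saturated subsystems whose centric radical subgroups are $\F$-centric. Some hypothesis is needed, since by Example~\ref{Counterexample} part (a) fails for weakly normal subsystems. The assumption that $T$ is fully centralized can always be achieved by passing to a conjugate of $\E$.

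As noted above, algebraic centralizers were already known for normal and subnormal subsystems. The related problem of lifting inclusions to linking systems is discussed in \cite[Section~9]{H3}, and Chermak and Henke \cite{CH} realized normal and subnormal subsystems inside of localities. What is new for these subsystems is the determination of the mapping space, including its set of components. The homomorphism in (c) is a topological counterpart of the action on a normal linking system which Semeraro \cite{Se} uses to describe $C_S(\E)$. Its target is the group of rigid outer automorphisms of the linking system of $\E$, which is elementary abelian for $p=2$ by a theorem of Glauberman and Lynd \cite{GL2}.

\smallskip

Our second result is a converse of the Dwyer--Zabrodsky theorem. It shows that, as soon as the source is not a $p$-group, a theorem of this kind cannot hold for all maps.

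\begin{Th}\label{Main2}
For a saturated fusion system $\E$ over a finite $p$-group $T$, the following are equivalent:
\begin{itemize}
\item[(a)] $\E=\F_T(T)$.
\item[(b)] For every saturated fusion system $\F$ over a finite $p$-group, every component of $\Map(B\E,B\F)$ is homotopy equivalent to the classifying space of a saturated fusion system over a finite $p$-group.
\end{itemize}
If $\E$ is the fusion system of a finite group and (a) fails, then (b) fails for the fusion system $\F$ of some finite group.
\end{Th}

By the normal $p$-complement theorem of Frobenius, it follows that a finite group $G$ has a normal $p$-complement if and only if, for every finite group $H$, all components of $\Map(BG,BH\pc)$ are $p$-completed classifying spaces of finite groups.

\smallskip

Following Jackowski, McClure and Oliver \cite{JMO} and Broto, Levi and Oliver \cite{BLO2}, we write mapping spaces as homotopy limits of classifying spaces of centralizers. For Theorem~\ref{Main} we divide the terms of this limit by the center functor, and show that the limit of the quotients is just their value at $T$. For Theorem~\ref{Main2} we divide by the center of $\E$ until it is trivial, and then study diagonal maps into the wreath products of Castellana and Libman \cite{CL}. Section~\ref{Background} collects the results we quote, and Section~\ref{Inert} treats inert subsystems. The theorems are proved in Sections~\ref{Proof1} and~\ref{Proof2}.

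\section{Fusion systems and classifying spaces}\label{Background}

Our terminology for fusion systems is that of \cite{AKO}. All fusion systems are over finite $p$-groups for a fixed prime $p$, and maps are composed from right to left. Spaces are simplicial sets, which we replace by Kan complexes whenever necessary. Chains, homology and cohomology have coefficients in $\Fp$, and $X\pc$ is the $p$-completion of $X$ in the sense of \cite{BK}. The component of $f$ in $\Map(X,Y)$ is denoted by $\Map(X,Y)_f$, and that of the constant maps by $\Map(X,Y)_0$. For $K\leq\Sigma_n$ we write $X\wr K$ for the Borel construction $(X^n)_{hK}$.

Recall that $B\F$ is the $p$-completed nerve of the centric linking system of $\F$. By a \textit{classifying space} we mean a space which is homotopy equivalent to $B\F$ for some saturated fusion system $\F$.

\begin{property}[Properties of classifying spaces]\label{BF}
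Let $\F$ be a saturated fusion system over $S$ and let $Q$ be a finite $p$-group.
\begin{itemize}
\item[(a)] The space $B\F$ is connected and $p$-complete, and $\iota^*\colon H^*(B\F)\to H^*(BS)$ is injective. If $S$ is a Sylow $p$-subgroup of a finite group $G$ and $\F=\F_S(G)$, then $B\F\simeq BG\pc$.
\item[(b)] Every map $BQ\to B\F$ is homotopic to $\iota\circ B\rho$ for some $\rho\in\Hom(Q,S)$. Two homomorphisms $\rho$ and $\rho'$ give homotopic maps if and only if $\rho'=\chi\rho$ for some $\chi\in\Hom_\F(\rho(Q),S)$.
\item[(c)] Every component of $\Map(BQ,B\F)$ is a classifying space, and the inclusion of the constant maps $B\F\to\Map(BQ,B\F)_0$ is an equivalence. If $P\leq S$ is fully centralized, then the map
$$u\colon BC_S(P)\to\Map(BP,B\F)_\iota$$
adjoint to multiplication extends to an equivalence $BC_\F(P)\to\Map(BP,B\F)_\iota$.
\item[(d)] The map $\iota$ induces an isomorphism $S/\hyp(\F)\cong\pi_1(B\F)$. If $\hyp(\F)\leq R\leq S$, then there is a unique saturated subsystem $\F_R$ over $R$ of $p$-power index, i.e.\ containing $O^p(\Aut_\F(P))$ for all $P\leq R$. The covering of $B\F$ with fundamental group $R/\hyp(\F)$ is equivalent to $B\F_R$.
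\item[(e)] If $Z\leq Z(\F)$, then there is a fibre sequence $BZ\xrightarrow{\iota}B\F\to B(\F/Z)$ whose second map extends the projection $BS\to B(S/Z)$.
\item[(f)] For every $K\leq\Sigma_n$, the space $(B\F\wr K)\pc$ is a classifying space.
\end{itemize}
\end{property}

\begin{proof}
For (a) see \cite[Proposition~1.12, Theorem~5.8]{BLO2} and \cite[Proposition~1.1]{BLO1}. Parts (b) and (c) are contained in Theorem~4.4, Corollary~4.5 and Theorem~6.3 of \cite{BLO2}. Part (d) is \cite[Theorems~2.5, 4.3, 4.4]{BCGLO}, part (e) is shown in \cite[Section~6]{BCGLO}, and (f) follows from \cite[Theorem~A]{CL}.
\end{proof}

\begin{property}[Zabrodsky Lemma]\label{Zab}
Let $BZ\to X\to\ov{X}$ be a fibre sequence of connected spaces, where $Z$ is a finite $p$-group, and let $Y$ be a classifying space. Then $\Map(\ov{X},Y)\to\Map(X,Y)$ is an equivalence onto the union of the components consisting of maps which are null-homotopic on $BZ$.
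\end{property}

\begin{proof}
As $Y\simeq\Map(BZ,Y)_0$ by \ref{BF}(c), this is a special case of \cite[Proposition~3.5]{D2}.
\end{proof}

\textbf{In the rest of the paper, $\E$ denotes a saturated fusion system over $T$ with centric linking system $\L$, centric orbit category $\O$ and center functor $\Z=\Z_\E$.}

\smallskip

A \textit{diagram} is a contravariant functor on $\O$. Unless indicated otherwise, higher limits and homotopy limits are those of diagrams. A category has \textit{bounded limits} if there is an integer above which the higher limits of all contravariant functors from it to $\mathbb{Z}_{(p)}$-modules vanish.

\begin{property}[Higher limits]\label{Limits}
The following hold:
\begin{itemize}
\item[(a)] There is $d\geq 0$ such that $\Lim^i\Phi=0$ for all $i>d$ and all diagrams $\Phi$ of $\mathbb{Z}_{(p)}$-modules. The $p$-orbit category $\O_p(G)$ of a finite group $G$ has bounded limits as well.
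\item[(b)] If a diagram $\Phi$ of $\mathbb{Z}_{(p)}$-modules vanishes outside of the $\E$-conjugacy class of $P$, then $\Lim^*\Phi\cong\Lambda^*(\Out_\E(P);\Phi(P))$, where $\Lambda^*$ denotes the functors of \cite{JMO}.
\item[(c)] Let $G$ be a finite group and $V$ a $\mathbb{Z}_{(p)}G$-module. If $G$ is a $p'$-group, then $\Lambda^*(G;V)$ is $V^G$ concentrated in degree $0$. If $O_p(G)\neq 1$, or if an element of order $p$ acts trivially on $V$, then $\Lambda^*(G;V)=0$.
\item[(d)] We have $\Lim^0\Z=Z(\E)$ and $\Lim^2\Z=0$. If $p$ is odd, then $\Lim^1\Z=0$.
\end{itemize}
\end{property}

\begin{proof}
For (a)--(c) see \cite[Proposition~3.2, Corollary~3.4]{BLO2}, \cite[Proposition~6.1]{JMO} and \cite[Section~III.5]{AKO}. The first statement in (d) follows from Alperin's fusion theorem. The others are Oliver's form \cite[Theorem~3.4]{O} of Chermak's theorem; see also \cite{GL1}.
\end{proof}

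We fix $d$ as in \ref{Limits}(a). The Bousfield--Kan spectral sequence \cite[XI.7]{BK} yields:

\begin{property}\label{Conn}
Let $X$ be a diagram of $c$-connected spectra, or a diagram of pointed $c$-connected spaces with $c>d$, whose homotopy groups are $\mathbb{Z}_{(p)}$-modules. Then $\holim X$ is $(c-d)$-connected.
\end{property}

We next recall the subgroup decomposition \cite[Proposition~2.2]{BLO2}. Let $\pi\colon\L\to\O$ be the projection, and let $\tB P$ be the nerve of the comma category $\pi\downarrow P$. The objects of this category are the pairs $(Q,[\phi])$ with $Q\in\E^c$ and $\phi\in\Hom_\E(Q,P)$. The automorphism group of $(P,[\mathrm{id}])$ is $P$, and the inclusion $BP\to\tB P$ is an equivalence. The forgetful maps $\tB P\to|\L|$ induce an equivalence $\hocolim_\O\tB\to|\L|$. So for every $p$-complete space $Y$ we have
\begin{equation}\label{Decomp}
\Map(B\E,Y)\simeq\holim\Map(\tB(-),Y).
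\end{equation}

Let $z\in Z(P)$ and let $(Q,[\phi])$ be an object of $\pi\downarrow P$. As $Q$ is centric, $\phi^{-1}(z)$ is defined. It lies in $Z(Q)$ and depends only on $[\phi]$. By axiom (C) for linking systems \cite[Definition~1.7]{BLO2}, the elements $\phi^{-1}(z)\in Q\leq\Aut_\L(Q)$ form a natural automorphism of the identity functor of $\pi\downarrow P$. In this way the simplicial abelian group $BZ(P)$ acts on $\tB P$, extending its action on $BP$ by multiplication. For $\chi\in\Hom_\E(P,P')$, the induced map $\tB P\to\tB P'$ is $BZ(P')$-equivariant, where $BZ(P')$ acts on $\tB P$ through $\chi^{-1}\colon Z(P')\to Z(P)$. This shows:

\begin{property}\label{Action}
For every space $Y$, the diagram $B\Z$ of simplicial abelian groups acts on the diagram $\Map(\tB(-),Y)$.
\end{property}

\section{Inert subsystems}\label{Inert}

\textbf{In this section $\F$ is a saturated fusion system over $S$.}

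\begin{definition}\label{InertDef}
Let $P\leq S$ and let $\alpha\in\Aut_\F(P)$ be a $p'$-element. If $P$ is fully $\F$-centralized, we call $\alpha$ \textbf{$\F$-inert} if it extends to an element of $\Aut_\F(PC_S(P))$ which induces the identity on $PC_S(P)/P$. In general, we call $\alpha$ $\F$-inert if $\psi\alpha\psi^{-1}$ is $\F$-inert for some $\psi\in\Hom_\F(P,S)$ such that $\psi(P)$ is fully $\F$-centralized.

A saturated subsystem $\E$ of $\F$ is \textbf{inert} in $\F$ if, for every $\E$-centric and $\E$-radical subgroup $P$, all $p'$-elements of $\Aut_\E(P)$ are $\F$-inert.
\end{definition}

By the extension axiom, an $\F$-isomorphism $P\to P'$ between fully centralized subgroups extends to an $\F$-isomorphism $PC_S(P)\to P'C_S(P')$. Thus the choice of $\psi$ does not matter, and inertness is invariant under $\F$-conjugation. Note also that, if $\beta$ is an automorphism which extends a $p'$-element $\alpha$, then the $p'$-part of $\beta$ is a power of $\beta$ which still extends $\alpha$.

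\begin{property}\label{FullyCent}
Let $X\leq S$ be fully $\F$-centralized and let $Y\leq C_S(X)$ be fully centralized in $C_\F(X)$. Then $XY$ is fully $\F$-centralized.
\end{property}

\begin{proof}
Let $\chi\in\Hom_\F(XY,S)$, and extend $(\chi|_X)^{-1}$ to an $\F$-morphism $\eta$ defined on $\chi(X)C_S(\chi(X))$. Then $Y':=\eta\chi(Y)$ is conjugate to $Y$ in $C_\F(X)$, and $\eta$ embeds $C_S(\chi(XY))$ into $C_{C_S(X)}(Y')$. The order of the latter group is at most $|C_{C_S(X)}(Y)|=|C_S(XY)|$.
\end{proof}

\begin{property}\label{Stab}
Let $P\leq S$ be fully $\F$-centralized, and let $Z(P)\leq Y\leq C_S(P)$ with $Y$ fully normalized in $C_\F(P)$. Set $R:=PY$. In the stabilizer of $P$ in $\Aut_\F(R)$, let $G_1$ and $G_2$ be the kernels of the actions on $P$ and on $R/P$ respectively. Then
$$[G_1,G_2]\leq G_1\cap G_2\leq\Aut_{C_S(P)}(R)\leq G_1.$$
\end{property}

\begin{proof}
Only the middle inclusion needs proof. As $Y=C_R(P)$, restriction to $Y$ is an isomorphism from $G_1$ to $\Aut_{C_\F(P)}(Y)$. It takes $\Aut_{C_S(P)}(R)$ onto $\Aut_{C_S(P)}(Y)$, which is a Sylow $p$-subgroup since $C_\F(P)$ is saturated. The normal subgroup $G_1\cap G_2$ of $G_1$ acts trivially on $P$ and on $R/P$. So it is a $p$-group and lies in every Sylow $p$-subgroup of $G_1$.
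\end{proof}

\begin{property}\label{NormalStep}
Let $\D$ be a normal subsystem of $\F$ over $U$, let $P\leq U$, and let $\alpha\in\Aut_\D(P)$ be a $\D$-inert $p'$-element. Then $\alpha$ is $\F$-inert.
\end{property}

\begin{proof}
By the Frattini condition, every $\F$-morphism defined on $P$ is a morphism in $\D$ followed by an element of $\Aut_\F(U)$, and the latter is an automorphism of $\D$. So the hypothesis is preserved under $\F$-conjugation, and we may assume that $P$ is fully $\F$-centralized. Any $\D$-isomorphism $P'\to P$ then extends in $\F$ to $P'C_S(P')$, and the extension maps $C_U(P')$ into $C_U(P)$ because $U$ is strongly closed. Hence $P$ is fully $\D$-centralized.

Let $\G:=\D S$ be the product subsystem; see \cite[Theorem~5]{A2} or \cite[Theorem~1]{H1}. This is a saturated subsystem of $\F$ over $S$ which contains $\D$ and satisfies $O^p(\G)=O^p(\D)$. In particular, $\hyp(\G)\leq U$ and $P$ is fully $\G$-centralized. Set
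$$Y:=C_U(P),\qquad R:=PY,\qquad \widehat{R}:=PC_S(P).$$
As $Y\unlhd C_S(P)$, the subgroup $Y$ is fully normalized, and thus fully centralized, in $C_\G(P)$. So $R$ is fully $\G$-centralized by \ref{FullyCent}, and \ref{Stab} applies with $\G$ in place of $\F$.

Since $\alpha$ is $\D$-inert, it extends to some $\beta_0\in G_2$. By \ref{Stab}, $\beta_0$ normalizes $\Aut_{C_S(P)}(R)$. So by the extension axiom, $\beta_0$ extends to a $\G$-morphism on $\widehat{R}$. This morphism preserves $P$ and is therefore an automorphism of $\widehat{R}$. Let $\beta$ be its $p'$-part. Then $\beta$ extends $\alpha$, $[R,\beta]\leq P$, and
$$[\widehat{R},\beta]\leq\widehat{R}\cap\hyp(\G)\leq\widehat{R}\cap U=R.$$
By coprime action, $\beta$ is trivial on $\widehat{R}/P$.
\end{proof}

\begin{property}\label{Subnormal}
Every subnormal subsystem $\E$ of $\F$ is inert in $\F$.
\end{property}

\begin{proof}
If $P$ is $\E$-centric, then $P$ is fully $\E$-centralized and $PC_T(P)=P$, so every $p'$-element of $\Aut_\E(P)$ is $\E$-inert. Now apply \ref{NormalStep} along a subnormal series from $\E$ to $\F$.
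\end{proof}

\begin{property}\label{Descend}
Let $X\leq S$ be fully $\F$-centralized. If $\E$ is inert in $\F$ and $\E\subseteq C_\F(X)$, then $\E$ is inert in $C_\F(X)$.
\end{property}

\begin{proof}
Let $P\leq C_S(X)$ and let $\alpha\in\Aut_{C_\F(X)}(P)$ be an $\F$-inert $p'$-element. It suffices to show that $\alpha$ is $C_\F(X)$-inert. We may assume that $P$ is fully centralized in $C_\F(X)$, so that $XP$ is fully $\F$-centralized by \ref{FullyCent}. Let $\alpha'\in\Aut_\F(XP)$ be the extension of $\alpha$ which is the identity on $X$, and set $V:=XPC_S(XP)$.

Choose $\psi_1\in\Hom_\F(PC_S(P),S)$ such that $P':=\psi_1(P)$ is fully centralized, and set $Y_1:=\psi_1(X)Z(P')$. By \cite[Lemma~I.2.6(c)]{AKO}, there is a morphism $\psi_2$ in $C_\F(P')$ defined on $N_{C_S(P')}(Y_1)$ such that $Y:=\psi_2(Y_1)$ is fully normalized in $C_\F(P')$. Extend $\psi_2$ by the identity on $P'$. Then $\psi:=\psi_2\psi_1$ is defined on $V$. Set $R:=\psi(XP)=P'Y$. As $XP$ is fully centralized, $\psi(V)=RC_S(R)$.

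Let $\widehat{\alpha}\in\Aut_\F(P'C_S(P'))$ extend $\psi\alpha\psi^{-1}$ and be trivial modulo $P'$. Then $\widehat{\alpha}$ normalizes $R$. The automorphisms $\widehat{\alpha}|_R$ and $\beta_0:=\psi\alpha'\psi^{-1}$ agree on $P'$ and are trivial on $R/P'$. So by \ref{Stab}, there is $s\in C_S(P')$ such that $c_s\widehat{\alpha}$ extends $\beta_0$. The $p'$-part $\beta$ of $c_s\widehat{\alpha}$ also extends the $p'$-element $\beta_0$. It is trivial modulo $P'$, since $c_s\widehat{\alpha}$ induces an inner automorphism of $P'C_S(P')/P'$. Hence $\psi^{-1}\beta\psi$ is an $\F$-automorphism of $V$ which extends $\alpha$, is the identity on $X$, and is trivial modulo $P$. Its restriction to $PC_S(XP)=PC_{C_S(X)}(P)$ is the required extension.
\end{proof}

We end this section with a subsystem which has no centralizer, even up to conjugacy.

\begin{eg}\label{Counterexample}
Let $\ell\neq p$ be a prime, and let $U$ be a non-trivial irreducible $\Fp$-module for a group $\langle g\rangle$ of order $\ell$. Set $T:=U$, $V_1:=U$, $V_2:=U\times U$ and $S:=T\times V_1\times V_2$. Let $K=\langle a\rangle\times\langle b\rangle\cong C_\ell\times C_\ell$ act on $S$ as follows: $a$ acts as $g$ on $T$ and $V_2$ and centralizes $V_1$, while $b$ acts as $g$ on $T$ and $V_1$ and centralizes $V_2$. Then $\E:=\F_T(T\langle a\rangle)$ is weakly normal in $\F:=\F_S(S\rtimes K)$. For $X\leq S$, we have $\E\subseteq C_\F(X)$ if and only if $X$ is centralized by an element $a^ib^{1-i}$, that is, if and only if $X\leq V_1$ or $X\leq V_2$. So there are two maximal such subgroups, and they have different orders.
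\end{eg}

\section{Proof of Theorem~\ref{Main}}\label{Proof1}

We begin with a general result about homotopy limits. Call a diagram $\Phi$ of $\Fp$-vector spaces \textit{unipotent} if the $p'$-elements of $\Out_\E(P)$ act trivially on $\Phi(P)$ for every $\E$-centric and $\E$-radical subgroup $P$. Call a diagram of spaces unipotent if its values are connected and its homology is unipotent in each degree.

\begin{property}\label{AlgAcyclic}
If $\Phi$ is a unipotent diagram of $\Fp$-vector spaces, then $\Lim^0\Phi\to\Phi(T)$ is an isomorphism and $\Lim^i\Phi=0$ for $i>0$.
\end{property}

\begin{proof}
Let $P<T$ be $\E$-centric and set $G:=\Out_\E(P)$. If $P$ is not radical, then $\Lambda^*(G;\Phi(P))=0$ by \ref{Limits}(c). If $P$ is radical, then $G$ acts on $\Phi(P)$ through a $p$-group, so $\Phi(P)$ has a finite filtration with trivial action on the quotients. As $G$ contains the non-trivial $p$-group $N_T(P)/P$, we again obtain $\Lambda^*(G;\Phi(P))=0$. By \ref{Limits}(b) and the long exact sequences of higher limits, $\Phi$ has therefore the same higher limits as its quotient concentrated at $T$. Since $\Out_\E(T)$ is a $p'$-group which acts trivially on $\Phi(T)$, the claim follows from \ref{Limits}(b),(c).
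\end{proof}

\begin{property}\label{Acyclic}
If $X$ is a unipotent diagram of $p$-complete spaces, then the projection $\holim X\to X(T)$ is an equivalence.
\end{property}

\begin{proof}
For a connected space $Y$, let $\Fp[Y]$ be the simplicial vector space with basis $Y$, and let $\mathsf{R}Y$ be its component consisting of the sums whose coefficients add up to $1$.

Let now $Y$ be any unipotent diagram of spaces. The homotopy groups of $\holim\Fp[Y]$, including $\pi_0$, are hypercohomology groups of $\O$ with coefficients in the chain complex of $Y$. By \ref{AlgAcyclic}, the hypercohomology spectral sequence with $E_2$-term $\Lim^sH_t(Y)$ is concentrated in $s=0$, and it shows that $\holim\Fp[Y]\to\Fp[Y(T)]$ is an equivalence. Restricting to coefficient sum $1$, we see that $\holim\mathsf{R}Y\to\mathsf{R}Y(T)$ is an equivalence.

Moreover, $\mathsf{R}Y$ is again unipotent. Indeed, as $\Fp$ is a field, a self-map of $Y(P)$ which is the identity on homology induces a chain map which is chain homotopic to the identity. By the Dold--Kan correspondence, the induced self-map of $\Fp[Y(P)]$ is homotopic to the identity, and so is its restriction to the component $\mathsf{R}Y(P)$.

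By induction, $\holim\mathsf{R}^kX\to\mathsf{R}^kX(T)$ is an equivalence for all $k\geq 1$. Since the values of $X$ are $p$-complete, $X$ is naturally equivalent to the homotopy limit of the cosimplicial diagram $[k]\mapsto\mathsf{R}^{k+1}X$; see \cite[I.4, XI.4]{BK}. The assertion follows, because homotopy limits commute with each other.
\end{proof}

\textbf{For the rest of this section let $\E$ be inert in a saturated fusion system $\F$ over $S$.}

\smallskip

We do not assume yet that $T$ is fully centralized. Set $\M:=\M(\E,\F)$ and
$$M(P):=\Map(\tB P,B\F)_\iota\quad\mbox{for }P\in\E^c.$$
By \ref{BF}(b) and (\ref{Decomp}), $M$ is a diagram with $\holim M\simeq\M$. By \ref{Action}, we can form the diagram of Borel constructions $\ov{M}(P):=M(P)_{hBZ(P)}$. There is a fibre sequence of diagrams
\begin{equation}\label{Fib}
M\longrightarrow\ov{M}\longrightarrow B^2\Z,
\end{equation}
where $B^2\Z$ is the diagram of simplicial abelian groups $K(Z(P),2)$.

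\begin{property}\label{Quotient}
$\ov{M}$ is a unipotent diagram of $p$-complete spaces.
\end{property}

\begin{proof}
Fix $P\in\E^c$ and set $Z:=Z(P)$. Restriction to $BP$ is a $BZ$-equivariant equivalence $M(P)\to\Map(BP,B\F)_\iota$. Let $\alpha\in\Aut_\E(P)$. A lift of $\alpha$ to $\Aut_\L(P)$ gives a natural isomorphism between the functors inducing the maps
$$BP\subseteq\tB P\xrightarrow{[\alpha]}\tB P\qquad\mbox{and}\qquad BP\xrightarrow{B\alpha}BP\subseteq\tB P.$$
The resulting homotopy is compatible with the actions of $BZ$, since these are given by natural automorphisms of identity functors. So we may replace $M(P)$ by $\Map(BP,B\F)_\iota$, and the action of $[\alpha]$ by the map $\alpha^*$ given by precomposition with $B\alpha$. This description involves only $\F$. Conjugating $P$ and $\alpha$ in $\F$, we may thus assume that $P$ is fully $\F$-centralized.

The map $u\colon BC_S(P)\to M(P)$ of \ref{BF}(c) is $BZ$-equivariant, and $BZ$ acts freely on $BC_S(P)$ with quotient $B(C_S(P)/Z)$. So $u$ induces a map
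$$\ov{u}\colon B(C_S(P)/Z)\simeq BC_S(P)_{hBZ}\longrightarrow\ov{M}(P).$$
Identify $M(P)$ with $BC_\F(P)$. Then we have two fibre sequences
$$BZ\to M(P)\to\ov{M}(P)\qquad\mbox{and}\qquad BZ\to M(P)\xrightarrow{q}B(C_\F(P)/Z),$$
the second by \ref{BF}(e), and in both the first map is $u|_{BZ}$. By \ref{Zab}, $q$ factors through a map $\ov{q}$ defined on $\ov{M}(P)$. The induced self-map of the fibre $BZ$ commutes with $u|_{BZ}$ up to homotopy. By \ref{BF}(b) it is injective on $\pi_1$, and thus an equivalence. Hence $\ov{q}$ is an equivalence. Since $qu$ is induced by the projection $C_S(P)\to C_S(P)/Z$, it follows also from \ref{BF}(b) that $\ov{q}\,\ov{u}\simeq\iota$. So by \ref{BF}(a), $\ov{M}(P)$ is connected and $p$-complete, and $\ov{u}$ is surjective on homology.

Suppose now that $\alpha$ is an $\F$-inert $p'$-element, with an extension $\widehat{\alpha}$ as in Definition~\ref{InertDef}. Write $\mu\colon BC_S(P)\times BP\to B(PC_S(P))$ for the multiplication. Then $u$ is adjoint to $\iota\circ\mu$, and $\alpha^*\circ u\circ B\widehat{\alpha}$ is adjoint to $\iota\circ B\widehat{\alpha}\circ\mu$. A homotopy $\iota\circ B\widehat{\alpha}\simeq\iota$ therefore gives a $BZ$-equivariant homotopy $\alpha^*\circ u\circ B\widehat{\alpha}\simeq u$. As $\widehat{\alpha}$ is trivial on $C_S(P)/Z\cong PC_S(P)/P$, passing to Borel constructions gives $\alpha^*\circ\ov{u}\simeq\ov{u}$. Hence $\alpha$ acts trivially on $H_*(\ov{M}(P))$. Since $p'$-elements of $\Out_\E(P)$ lift to $p'$-elements of $\Aut_\E(P)$ and $\E$ is inert, $\ov{M}$ is unipotent.
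\end{proof}

\begin{property}\label{Covering}
There is an exact sequence of abelian groups
$$1\to Z(\E)\to Z(T)\xrightarrow{\partial}A\to\Lim^1\Z\to 1$$
and a fibre sequence $\M\to M(T)\to K(A,1)$ whose first map is restriction. The composite $Z(T)\to\pi_1M(T)\to A$, in which the first map is induced by the action of $BZ(T)$, is $\partial$. In particular, $\M$ is non-empty.
\end{property}

\begin{proof}
Set $K:=\holim B^2\Z$. This is a simplicial abelian group with $\pi_iK=\Lim^{2-i}\Z$. By \ref{Limits}(d), $K$ is connected, and the projection $K\to B^2Z(T)$ induces the inclusion $Z(\E)\to Z(T)$ on $\pi_2$. So the homotopy fibre of this projection is a space $K(A,1)$ with $A$ abelian, and the long exact homotopy sequence is the sequence in the statement.

By (\ref{Fib}), $\M$ is the homotopy fibre of $\holim\ov{M}\to K$. By \ref{Acyclic} and \ref{Quotient}, $\holim\ov{M}\to\ov{M}(T)$ is an equivalence. Therefore $M(T)$ is the homotopy fibre of the composite
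$$\holim\ov{M}\to K\to B^2Z(T).$$
The homotopy fibres of two composable maps and of their composite form a fibre sequence, which here reads $\M\to M(T)\to K(A,1)$. The statement about $\partial$ is the naturality of the boundary maps defined on $\pi_2B^2Z(T)=Z(T)$. Finally, $\M$ is non-empty, as $M(T)$ is non-empty and $K(A,1)$ is connected.
\end{proof}

Assume from now on that $T$ is fully $\F$-centralized. Then $M(T)\simeq BC_\F(T)$, and by \ref{Covering}, $\M$ is equivalent to a principal $A$-covering of this space. Let
$$\theta\colon C_S(T)\longrightarrow\pi_1BC_\F(T)\longrightarrow A$$
be the homomorphism which classifies this covering, and set $R:=\ker(\theta)$.

\begin{property}\label{Kernel}
A subgroup $X\leq C_S(T)$ is contained in $R$ if and only if $\E\subseteq C_\F(X)$.
\end{property}

\begin{proof}
By covering theory, $X\leq R$ if and only if $u|_{BX}\colon BX\to M(T)$ lifts to $\M$ up to homotopy. By adjunction, this means that the map $m\colon BX\times BT\to B\F$ induced by multiplication extends up to homotopy over $BX\times B\E$.

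Suppose that $m$ extends, and let $\phi\in\Hom_\E(P,T)$. Then the homomorphisms $(x,y)\mapsto xy$ and $(x,y)\mapsto x\phi(y)$ from $X\times P$ to $S$ induce homotopic maps into $B\F$. By \ref{BF}(b), there is an $\F$-morphism on $XP$ with $xy\mapsto x\phi(y)$. So $\phi$ is a morphism in $C_\F(X)$.

Conversely, suppose $\E\subseteq C_\F(X)$. Choose $\psi\in\Hom_\F(XC_S(X),S)$ such that $X':=\psi(X)$ is fully centralized. The conjugate of $\E$ under $\psi$ is inert in $\F$ and contained in $C_\F(X')$, so it is inert in $C_\F(X')$ by \ref{Descend}. Applying the last statement of \ref{Covering} to this subsystem of $C_\F(X')$, we obtain a map
$$B\E\longrightarrow BC_\F(X')\simeq\Map(BX',B\F)_\iota\cong\Map(BX,B\F)_\iota$$
which extends the map induced by $\psi|_T$. By \ref{BF}(c), its adjoint restricts on $BX\times BT$ to the map induced by $(x,t)\mapsto\psi(xt)$. This map is homotopic to $m$ by \ref{BF}(b).
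\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By \ref{Subnormal}, it is enough to treat inert subsystems. By \ref{Kernel}, $C_S(\E)=R$ is a subgroup, and by \ref{BF}(d) it contains $\hyp(C_\F(T))$. Let $\C$ be the saturated subsystem of $p$-power index in $C_\F(T)$ over $R$. It commutes with $\E$ by \ref{Kernel}.

Let $\D$ be any saturated subsystem of $\F$ which commutes with $\E$, say over $X$. Then $\D\subseteq C_\F(T)$, and $X\leq R$ by \ref{Kernel}. By Alperin's fusion theorem, $\D$ is generated by the groups $\Aut_\D(Q)=O^p(\Aut_\D(Q))\Aut_X(Q)$ with $Q$ fully $\D$-normalized. These groups lie in $\C$, so $\D\subseteq\C$. This proves (a) with $C_\F(\E)=\C$.

The space $\M$ is non-empty by \ref{Covering}. Each of its components is equivalent to the connected covering of $BC_\F(T)$ corresponding to $R$, and hence to $B\C$ by \ref{BF}(d). This proves (b).

The components of $\M$ are in bijection with $A/\theta(C_S(T))$. By \ref{Covering}, $\theta(Z(T))$ is the kernel of the surjection $A\to\Lim^1\Z$. So the composite $C_S(T)\to A\to\Lim^1\Z$ has kernel $Z(T)R$, and its cokernel is isomorphic to that of $\theta$. Together with \ref{Limits}(d), this gives (c).
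\end{proof}

\section{Proof of Theorem~\ref{Main2}}\label{Proof2}

\textbf{Until the final proof we assume that $T\neq 1$ and $Z(\E)=1$.}

\smallskip

For integers $r,n\geq 1$ set
$$W=W_{r,n}:=\big((B\E)^r\wr\Sigma_n\big)\pc.$$
This is a classifying space by \ref{BF}(f), applied to $\Sigma_n$ as a subgroup of $\Sigma_{rn}$. The diagonal $B\E\to(B\E)^{rn}$ induces a map $B\E\times B\Sigma_n\to W$. Write $\Delta\colon B\E\to W$ for its restriction to $B\E$, and
$$j\colon B\Sigma_n\longrightarrow\N=\N_{r,n}:=\Map(B\E,W)_\Delta$$
for its adjoint. We will show that $\N_{r,n}$ is not always a classifying space.

By (\ref{Decomp}), $\N$ is a component of the homotopy limit of the diagram $N(P):=\Map(\tB P,W)_\Delta$. To describe this diagram, set $D(P):=\Map(\tB P,B\E)_\iota$. The forgetful maps $\tB P\to|\L|\to B\E$ are compatible base points of $D$. Acting on them as in \ref{Action} gives a map of diagrams $B\Z\to D$, which is an equivalence by \ref{BF}(c). So we have maps
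\begin{equation}\label{Compare}
BZ(P)^r\wr\Sigma_n\xrightarrow{\ \simeq\ }D(P)^r\wr\Sigma_n\longrightarrow N(P)
\end{equation}
which are natural in $P$. On the subspace $B\Sigma_n$ given by the base point of $BZ(P)^r$, their composite is $j$ followed by restriction to $\tB P$.

\begin{property}\label{Wreath}
The maps (\ref{Compare}) induce an equivalence of diagrams $(B\Z^r\wr\Sigma_n)\pc\simeq N$.
\end{property}

\begin{proof}
As $N(P)$ is $p$-complete by \ref{BF}(a),(c), we need to show that (\ref{Compare}) is a homology isomorphism. We use \cite[Proposition~4.2]{BLO2}, which says the following. Let $F$ be a functor from a finite category with bounded limits to spaces, such that $\Map(BP_0,F(c))$ is $p$-complete with finite cohomology in each degree for all objects $c$ and all $P_0\leq P$. Then the natural map
$$\big(\hocolim\Map(BP,F)\big)\pc\longrightarrow\Map\big(BP,(\hocolim F)\pc\big)$$
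is an equivalence.

For a $\Sigma_n$-space $Y$, consider the functor $\Sigma_n/R\mapsto(Y\times\Sigma_n/R)_{h\Sigma_n}\simeq Y_{hR}$ on $\O_p(\Sigma_n)$. Its homotopy colimit is $Y_{h\Sigma_n}$, since the homotopy colimit of the orbits $\Sigma_n/R$, including the free one, is contractible. Let $F$ be this functor for $Y=(B\E)^{rn}$. For a $p$-group $R$, the space $Y_{hR}$ is $p$-complete by \cite[II.5.1]{BK}, and hence a classifying space by \ref{BF}(f). By \ref{BF}(a)--(c) and \ref{Limits}(a), the quoted result applies. Since $\Map(BP,W)$ is $p$-complete, it shows that
$$\hocolim\Map(BP,F)\longrightarrow\Map(BP,W)$$
is a homology isomorphism.

The maps $BP\to Y_{hR}$ which become homotopic to the diagonal in $Y_{h\Sigma_n}$ are exactly those which lift to a map $BP\to Y$ homotopic to the diagonal. They form a component equivalent to $(D(P)^{rn})_{hR}$. The homotopy colimit of these components is a component of $\hocolim\Map(BP,F)$, and it is equivalent to $D(P)^r\wr\Sigma_n$. The restriction of the above homology isomorphism to this component is the second map in (\ref{Compare}).
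\end{proof}

Set $G_P:=Z(P)^r\wr\Sigma_n$, so that $N(P)\simeq(BG_P)\pc$. Let $\rho\colon\N\to N(T)\to(B\Sigma_n)\pc$ be restriction followed by projection. Then $\rho\circ j$ is the $p$-completion map.

\begin{property}\label{Sylow}
If $n$ is a power of $p$ and $\N$ is a classifying space, then $\rho$ is an equivalence.
\end{property}

\begin{proof}
Let $\N\simeq B\C$ for a saturated fusion system $\C$ over $R$. By \ref{BF}(a),(b), the composite $BR\to\N\to N(T)$ is induced by a homomorphism $h\colon R\to G_T$. Let $\ov{h}\colon R\to\Sigma_n$ be its projection. Similarly, if $S_n$ is a Sylow $p$-subgroup of $\Sigma_n$, then $j|_{BS_n}$ is induced by a homomorphism $s\colon S_n\to R$, and $\ov{h}s$ is conjugate to the inclusion. So $\ov{h}(R)$ is a Sylow $p$-subgroup of $\Sigma_n$. It is transitive, because $n$ is a power of $p$.

Assume that $\ov{h}$ is not injective. Pick $1\neq x\in\ker(\ov{h})\cap Z(R)$ and set $Q:=\langle x\rangle$. The element $h(x)$ lies in the abelian base group of $G_T$ and commutes with $h(R)$. By transitivity, $h(x)=(z,\dots,z)$ for some $z\in Z(T)^r$. Let $P\in\E^c$ and $\phi\in\Hom_\E(P,T)$. The two composites $\N\to N(T)\to N(P)$ induced by $\phi$ and by the inclusion are homotopic. Restricting them to $BQ$, we see from \ref{BF}(b) that $(\phi^{-1}(z),\dots,\phi^{-1}(z))$ and $(z,\dots,z)$ are conjugate in $G_P$. Both elements are central, so $\phi^{-1}(z)=z$. Thus the coordinates of $z$ lie in $\Lim^0\Z=Z(\E)=1$, and $h(x)=1$.

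It follows that the composite of $BQ\to\N$ with the evaluation $\N\to W$ at a point is null-homotopic. So the adjoint map $B\E\to\Map(BQ,W)$ lands in $\Map(BQ,W)_0$. By \ref{BF}(c) it can be deformed into the constant maps, which means that $BQ\to\N$ is null-homotopic. As $1\neq Q\leq R$, this contradicts \ref{BF}(b).

Hence $\ov{h}$ is injective and $s$ is an isomorphism. By \ref{BF}(a), $j^*$ is then injective on cohomology. It is surjective, as $j^*\rho^*$ is an isomorphism. So $\rho$ is a homology isomorphism between $p$-complete spaces, and thus an equivalence.
\end{proof}

\begin{property}\label{Stable}
Fix $r$, and suppose that $\N_{r,n}$ is a classifying space whenever $n$ is a power of $p$. Then $\pi_i(\holim\Sigma^\infty B\Z^r)=0$ for all $i\geq 2$.
\end{property}

\begin{proof}
For a pointed connected space $X$, let $\Gamma X$ be the Barratt--Eccles model of $\Omega^\infty\Sigma^\infty X$. It comes with natural maps $X\wr\Sigma_n\to\Gamma X$. By the Barratt--Priddy--Quillen theorem \cite{BP}, \cite{BE}, the resulting natural maps
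$$X\wr\Sigma_n\longrightarrow B\Sigma_n\times\Gamma X$$
induce a homology isomorphism in the colimit over $n$. Take $X=BZ(P)^r$. By homological stability for wreath products \cite[Proposition~1.6]{HW}, the $n$-th map is a homology isomorphism in a range of degrees which tends to infinity with $n$. The space $\Gamma X$ is $p$-complete. After $p$-completion, source and target have finite $p$-groups as homotopy groups \cite[VII.4.3]{BK}, and so are nilpotent. By the Whitehead theorem for nilpotent spaces and \ref{Wreath}, we obtain a map of pointed diagrams
$$N\longrightarrow(B\Sigma_n)\pc\times\Gamma B\Z^r$$
whose homotopy fibres have finite $p$-groups as homotopy groups, and a connectivity which tends to infinity with $n$.

Fix $i\geq 2$ and let $n$ be a sufficiently large power of $p$. By \ref{Conn}, applied to the diagram of fibres, the homomorphism
$$\pi_i\N\longrightarrow\pi_i\big(\holim(B\Sigma_n)\pc\big)\times\pi_i\big(\holim\Gamma B\Z^r\big)$$
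is surjective. Its first coordinate, followed by the projection to the value at $T$, is $\rho_*$. So the first coordinate is injective by \ref{Sylow}. This forces the second factor, which is $\pi_i(\holim\Sigma^\infty B\Z^r)$, to vanish.
\end{proof}

The structure maps of $\Z$ are injective. So for $k\geq 1$ we have a diagram of vector spaces
$$\Psi_k(P):=\Fp\big[(Z(P)\setminus\{1\})^k\big].$$

\begin{property}\label{Cobar}
Suppose that $\pi_i(\holim\Sigma^\infty B\Z^r)=0$ for all $i\geq 2$ and $r\geq 1$. Then $\Lim^*\Psi_k=0$ for all $k\geq d+2$.
\end{property}

\begin{proof}
Let $k\geq d+2$ and $m\geq 1$, and consider the diagram of spectra $X:=\Sigma^\infty(B\Z^m)^{\wedge k}$. By the natural splitting
\begin{equation}\label{Splitting}
\Sigma^\infty(Y_1\times\dots\times Y_k)\xrightarrow{\ \simeq\ }\prod_{\emptyset\neq I\subseteq\{1,\dots,k\}}\Sigma^\infty\bigwedge_{i\in I}Y_i,
\end{equation}
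$X$ is a direct factor of $\Sigma^\infty B\Z^{mk}$. So $\pi_i(\holim X)=0$ for $i\geq 2$. The values of $X$ are $(k-1)$-connected, so \ref{Conn} gives the same for $i\leq 1$. Hence $\holim X$ is contractible.

Let $H$ be the mod $p$ Eilenberg--MacLane spectrum, with finite skeleta $H^{(t)}$. Then $\holim(H^{(t)}\wedge X)$ is contractible, so $\holim(H\wedge X)\simeq\holim((H/H^{(t)})\wedge X)$. By \ref{Conn}, this spectrum is $(t-d)$-connected for every $t$, and therefore contractible. In terms of reduced chain complexes, with homotopy limits formed in unbounded complexes, this says
\begin{equation}\label{Vanish}
\holim\widetilde{C}_*\big((B\Z^m)^{\wedge k}\big)\simeq 0.
\end{equation}
This holds trivially for $m=0$ as well.

For a pointed space $Y$, the loop space $\Omega Y$ is the homotopy limit of the cosimplicial cobar construction $[m]\mapsto Y^m$. By Dwyer's convergence theorem for the Eilenberg--Moore spectral sequence \cite{D1}, the natural map $C_*(\Omega Y)\to\holim_{[m]}C_*(Y^m)$ is a quasi-isomorphism if $Y$ is connected and $\pi_1Y$ acts nilpotently on each $H_i(\Omega Y)$. This applies to $Y=BZ(P)^k$, since $Z(P)^k$ is a finite $p$-group. Passing to the factor for $I=\{1,\dots,k\}$ in (\ref{Splitting}), we obtain a quasi-isomorphism
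$$\widetilde{C}_*\big((\Omega BZ(P))^{\wedge k}\big)\longrightarrow\holim_{[m]}\widetilde{C}_*\big((BZ(P)^m)^{\wedge k}\big)$$
which is natural in $P$. The homology of the left hand side is $\Psi_k(P)$, concentrated in degree $0$. Taking homotopy limits over $P$ and interchanging the two limits, we deduce from (\ref{Vanish}) that $\Lim^*\Psi_k=0$.
\end{proof}

\begin{property}\label{NonZero}
There is $k\geq d+2$ with $\Lim^*\Psi_k\neq 0$.
\end{property}

\begin{proof}
Assume the contrary. Let $\mathcal{A}$ be the full subcategory of $\E$ on the non-trivial abelian subgroups of $T$. As $T\neq 1$, every centric subgroup has a non-trivial center, so $\Z$ can be regarded as a functor $\O^{\mathrm{op}}\to\mathcal{A}$.

Let $V$ be an object of $\mathcal{A}$. Choose $k\geq d+2$ and a $k$-tuple $v$ of non-identity elements which generate $V$, allowing repetitions. The map $\phi\mapsto\phi(v)$ identifies $\Hom_\E(V,Z(P))$ with the set of $k$-tuples in $Z(P)\setminus\{1\}$ which are $\E$-conjugate to $v$. The structure maps of $\Z$ are morphisms in $\E$, so they preserve both this set and its complement. Hence
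$$\Phi_V:=\Fp[\Hom_\E(V,\Z(-))]$$
is a direct summand of $\Psi_k$, and $\Lim^*\Phi_V=0$.

By the Yoneda lemma, the constant functor $\Fp$ on $\mathcal{A}$ has a resolution by finite direct sums of functors $\Fp[\Hom_\E(V,-)]$. Composing with $\Z$, we obtain short exact sequences of diagrams
$$0\to K_{i+1}\to\Phi_i\to K_i\to 0\qquad(i\geq 0),$$
where $K_0$ is the constant diagram $\Fp$ and each $\Phi_i$ is a finite direct sum of diagrams $\Phi_V$. The long exact sequences of higher limits give
$$\Fp=\Lim^0K_0\cong\Lim^1K_1\cong\dots\cong\Lim^{d+1}K_{d+1},$$
contrary to \ref{Limits}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
We now drop the assumptions on $T$ and $Z(\E)$. If $\E=\F_T(T)$, then $B\E\simeq BT$ and (b) holds by \ref{BF}(c). Suppose that $\E\neq\F_T(T)$, so that in particular $T\neq 1$. We show by induction on $|T|$ that there is a classifying space $W$ such that some component of $\Map(B\E,W)$ is not a classifying space, and that $W$ can be taken of the form $BH\pc$ with $H$ finite if $\E=\F_T(G)$ for a finite group $G$ with Sylow $p$-subgroup $T$.

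If $Z(\E)=1$, then it follows from \ref{Stable}, \ref{Cobar} and \ref{NonZero} that one of the spaces $\N_{r,n}$ is not a classifying space. So we can take $W=W_{r,n}$, which is $B(G^r\wr\Sigma_n)\pc$ if $\E=\F_T(G)$.

Let now $Z:=Z(\E)\neq 1$. If $\E/Z$ were the fusion system of $T/Z$, then for $P\in\E^c$ every $p'$-element of $\Aut_\E(P)$ would act trivially on $Z$ and on $P/Z$, and hence on $P$. Alperin's fusion theorem would then give $\E=\F_T(T)$. So the induction hypothesis applies to $\E/Z$ and provides a classifying space $W$. If $\E=\F_T(G)$, then $\E/Z$ is the fusion system of $C_G(Z)/Z$, so $W$ can be chosen of the required form. By \ref{BF}(e) and \ref{Zab}, every component of $\Map(B(\E/Z),W)$ is equivalent to a component of $\Map(B\E,W)$. This completes the induction.
\end{proof}

\end{document}
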